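\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rey}{\mathrm{Re}}

\title{Absence of Anomalous Dissipation for Steady Planar Flows with No-Slip Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the 2D steady Navier-Stokes equations in a bounded domain or a periodic channel with no-slip walls, we prove that the dissipation $\nu\|\nabla u\|_{L^2}^2$ vanishes with the viscosity $\nu$ along every family of solutions with bounded energy whose forces are precompact in $L^2$. Nothing is assumed about the boundary layer, which may separate. For a force of fixed shape, every steady solution obeys
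\[
\nu\|\nabla u\|_{L^2}^2\lesssim U^3\,\Rey^{-1/9},\qquad U=\|u\|_{L^2},\quad \Rey=U/\nu\ge 1 .
\]
We deduce a criterion for the unsteady inviscid limit. We also show that steady flows with bounded velocity past a body satisfy Kato's condition. The proofs use streamline multipliers, which are related to the quotient multiplier of Guo and Iyer.
\end{abstract}

\section{Introduction and Notation}

Let $\mathcal M$ be the plane or a cylinder $(\R/L\mathbb Z)\times\R$, and let $\Omega\subset\mathcal M$ be a bounded domain with smooth boundary. The second case describes a periodic channel with walls of any shape and any number of obstacles. A steady incompressible flow in $\Omega$, with viscosity $\nu>0$ and body force $f$, solves
\begin{equation}\label{NS}
u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \nabla\cdot u=0 .
\end{equation}
The pressure is single valued, so a mean pressure gradient along a channel is part of $f$. The walls are at rest:
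\begin{equation}\label{noslip}
u|_{\p\Omega}=0 .
\end{equation}
Solutions exist for every $\nu>0$ and $f\in L^2$. Writing $\|\cdot\|$ for the $L^2$ norm, each one satisfies
\begin{equation}\label{energy}
\nu\|\nabla u\|^2=\int_\Omega f\cdot u .
\end{equation}

The dissipation \eqref{energy} is called \emph{anomalous} if it stays away from zero as $\nu\to0$ while $\|u\|$ stays bounded. In two dimensions and without walls, the enstrophy balance rules this out. A no-slip wall is an uncontrolled source of vorticity, and that argument fails. Whether walls can produce anomalous dissipation in two dimensions is a long-standing question. For the initial value problem, Kato \cite{Kato} showed that it is equivalent to the failure of the inviscid limit.

The purpose of this article is to answer the question for steady flows. Set $\|g\|_*:=\|g\|_{L^\infty}+\|g\|_{W^{1,1}}$.

\begin{theorem}[Main Theorem]\label{thm.main}
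Let $\nu>0$, and let $u\in H^1_0(\Omega)$ be a weak solution of \eqref{NS}, \eqref{noslip} with $\|u\|\le1$ and $\|f\|\le1$. Then for every splitting $f=g+r$,
\begin{equation}\label{main}
\nu\|\nabla u\|^2\le C\Big(\nu^{1/9}\|g\|_*^{8/9}+\|r\|\Big),
\end{equation}
where $C$ depends only on $\Omega$. In particular, if $u^\nu$ are solutions that are bounded in $L^2$, with forces $f^\nu$ in a compact subset of $L^2$, then $\nu\|\nabla u^\nu\|^2\to0$ as $\nu\to0$.
\end{theorem}

The normalization costs nothing, because \eqref{NS} is invariant under
\begin{equation}\label{scaling}
(u,p,\nu,f)\mapsto(u/V,\;p/V^2,\;\nu/V,\;f/V^2),\qquad V>0 .
\end{equation}
For a force of fixed shape we thus obtain a statement about all solutions.

\begin{corollary}\label{cor.shape}
Fix a vector field $\Phi\in C^1(\overline\Omega)$ which is not the gradient of a function on $\Omega$. Let $u$ solve \eqref{NS}, \eqref{noslip} with $f=F\Phi$ for some $F\in\R$. If $U:=\|u\|$ and $\Rey:=U/\nu\ge1$, then
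\begin{equation}\label{law}
\nu\|\nabla u\|^2\le C(\Omega,\Phi)\,U^3\,\Rey^{-1/9}.
\end{equation}
\end{corollary}

Take $\Phi=(1,0)$ in a periodic channel, and let $\bar U$ be the mean horizontal velocity. The total drag on the walls and obstacles is $F|\Omega|$, and the dissipation is $F|\Omega|\bar U$. Hence the drag coefficient satisfies
\[
\frac{F|\Omega|}{\bar U^2}\lesssim\Big(\frac U{\bar U}\Big)^3\Rey^{-1/9}\qquad(F>0).
\]
This is a viscous form of d'Alembert's paradox. A steady flow whose mean speed is comparable to $U$ cannot obey a quadratic drag law, however bluff the obstacles are.

Since rough forces are allowed, we may treat $-\p_tu$ as a force.

\begin{corollary}\label{cor.unsteady}
Let $\Omega\subset\R^2$, and let $u^0$ be a smooth unforced Euler flow on $\overline\Omega\times[0,T]$, tangent to $\p\Omega$. Let $u^\nu$ be the Leray solutions of the unforced, unsteady Navier-Stokes equations with \eqref{noslip}, and suppose $u^\nu(0)\to u^0(0)$ in $L^2$. If $\p_tu^\nu$ is bounded in $L^m(0,T;H^\sigma(\Omega))$ for some $m>1$ and $\sigma>0$, then $u^\nu\to u^0$ in $L^\infty(0,T;L^2)$.
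\end{corollary}

A profile of size one and width $\sqrt\nu$ is bounded in $H^\sigma$ for $\sigma\le\frac12$, so this hypothesis is compatible with a Prandtl layer.

Our second theorem is local, and it applies in particular to exterior flows. Let $S$ be a smooth closed curve bounding a body. Let $N_h$ be the set of points on the fluid side within distance $h$ of $S$, and fix $h_0$ so small that the distance to $S$ is smooth on $\overline{N_{h_0}}$.

\begin{theorem}\label{thm.local}
Let $(u,p)$ be a smooth solution of \eqref{NS} on $\overline{N_{h_0}}$ with $u|_S=0$, $|u|\le1$ and $|f|\le1$. For $0<\nu\le\nu_0$ and $\beta\in C^2(S)$,
\begin{equation}\label{local}
\nu\int_{N_{\nu^{3/4}}}|\nabla u|^2\le\frac{C}{|\log\nu|^{1/2}},\qquad
\Big|\nu\int_S\beta\,\operatorname{curl}u\ud\ell\Big|\le\frac{C\|\beta\|_{C^2}}{|\log\nu|^{1/3}},
\end{equation}
where $C$ and $\nu_0$ depend only on $S$ and $h_0$.
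\end{theorem}

Thus the dissipation in Kato's layer $N_\nu$ and the friction drag both tend to zero, whatever the flow does farther away.

Compactness of the forces cannot be weakened to boundedness. In the straight channel $0<y<\pi$, the flow $u=(\sin ky,0)$ solves \eqref{NS} with $f=\nu k^2u$. For $k\sim\nu^{-1/2}$ the force is bounded and the dissipation is of order one. For $k\sim\nu^{-1/3}$ we have $\|f\|_*\lesssim1$ and dissipation of order $\nu^{1/3}$. The best power of $\nu$ in \eqref{main} therefore lies between $\frac19$ and $\frac13$, and we do not determine it. We make no claim about flows driven by sliding walls, and the unsteady problem without the hypothesis of Corollary \ref{cor.unsteady} remains open.

\subsection{Notation}

We write $v^\perp=(-v_2,v_1)$ and $\nabla^\perp=(-\p_y,\p_x)$. The components of $\p\Omega$ are $\Gamma_1,\dots,\Gamma_N$. A divergence-free field tangent to $\p\Omega$ has zero flux through every closed curve in $\Omega$, because $\Omega$ is diffeomorphic to a plane domain. It therefore has a single valued stream function:
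\[
u=\nabla^\perp\psi,\qquad \omega:=\operatorname{curl}u=\Delta\psi,\qquad \psi|_{\Gamma_j}=c_j .
\]
We call the constants $c_j$ the \emph{wall levels}, and set $d(s):=\min_j|s-c_j|$. If $s$ is a regular value of $\psi$ with $d(s)>0$, then $\{\psi=s\}$ is a finite union of smooth closed curves in $\Omega$. We call these curves \emph{regular streamlines}.

Equation \eqref{NS} may be written as
\begin{equation}\label{Lamb}
\nabla\big(p+\tfrac12|u|^2\big)+\omega u^\perp=\nu\nabla^\perp\omega+f .
\end{equation}
Unless stated otherwise, the constant in $a\lesssim b$ depends only on the domain. We fix a smooth $\chi_0:\R\to[0,1]$ with $\chi_0(s)=0$ for $|s|\le\frac12$ and $\chi_0(s)=1$ for $|s|\ge1$, and define
\begin{equation}\label{cutoff}
\chi_\eta(s):=\prod_{j=1}^N\chi_0\Big(\frac{s-c_j}\eta\Big).
\end{equation}
Then $\chi_\eta=0$ where $d\le\eta/2$, $\chi_\eta=1$ where $d\ge\eta$, and $|\chi_\eta^{(k)}|\lesssim\eta^{-k}$ for $k=1,2$.

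\subsection{Overview of Proof}

Our multipliers are related to those of Guo and Iyer \cite{GI}. They linearize about a profile $u_s$ and build their multipliers from the quotient $v/u_s$, where $v$ is the normal velocity. In this variable the Rayleigh operator is symmetric. With the right multiplier, the large transport term reduces at leading order to a total derivative, and the viscous term is left to give the estimate.

Here there is no profile to divide by, but the quotient has an intrinsic meaning. If $\Psi(y)$ is the stream function of a shear flow and $\psi=\Psi+\phi$, then
\[
\Psi^{-1}(\psi)-y=\frac{\phi}{\Psi'}+O(\phi^2),
\]
and the $x$ derivative of $\phi/\Psi'$ is, up to sign, the quotient of \cite{GI}. So the quotient comes from linearizing a function of $\psi$. Functions of $\psi$ pass through $u\cdot\nabla$ for every flow, separated or not, and we use them as multipliers.

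Theorem \ref{thm.main} follows from a bound on the work of the force, which uses only that the walls are impermeable.

\begin{proposition}\label{prop.work}
Let $(u,p,f)$ be smooth on $\overline\Omega$ and solve \eqref{NS}, with $u$ tangent to $\p\Omega$. Let $f=g+r$, and let $D,M,\kappa>0$ satisfy
\begin{gather}
\|u\|\le1,\qquad \nu\|u\|_{H^1}^2\le D,\qquad \|g\|_*\le M,\qquad \|r\|\le\kappa,\label{hyp1}\\
\kappa\le\min\{1,D\},\qquad \nu M^8D^5\le\kappa^{14}.\label{hyp2}
\end{gather}
Then $|\int_\Omega f\cdot u|\lesssim\kappa$.
\end{proposition}

The work is an integral, over the levels of $\psi$, of the circulation of $f$ along streamlines. Levels within a small distance $\eta$ of the wall levels contribute little. On any other streamline the circulation equals a viscous flux of vorticity, so we must bound $\nu\nabla\omega$ there. We fix a threshold $\Lambda$ and distinguish three parts of the flow.

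\begin{enumerate}
\item Where $|\omega|\le\Lambda$, a streamline multiplier gives the bound with no information at the wall (Lemma \ref{lem.low}).
\item Components of $\{|\omega|>\Lambda\}$ that miss the wall are fed only by the force, and they have small area (Lemma \ref{lem.enclosed}).
\item Components that reach the wall are the main difficulty, and we do not estimate $\nabla\omega$ on them. We show instead that every streamline meeting them, away from the wall levels, is trapped in a set of small area (Proposition \ref{prop.trap}). Otherwise the flow would carry vorticity off the component faster than diffusion can remove it. A degree argument makes this precise without any control on the shape of the streamlines.
\end{enumerate}

Sections \ref{sec.quot} and \ref{sec.trap} contain these steps, and Section \ref{sec.work} combines them. Section \ref{sec.local} proves Theorem \ref{thm.local} and is independent of the others.

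\subsection{Other Works}

We begin with bounds that hold for all solutions. Doering and Foias \cite{DF} proved that body-forced flows on the torus dissipate at most $O(U^3)$, and their argument also applies with walls. Bounds of the same order are known for channel flow \cite{CD} and for the separation between Navier-Stokes and Euler solutions \cite{VY}. The closest predecessor of \eqref{law} is the bound $O(U^3\Rey^{-1/2})$ of Alexakis and Doering \cite{AD} on the two-dimensional torus. It covers time averages of unsteady flows, but it relies on the enstrophy balance. For rough data without walls, see \cite{CLLS,DP}. To our knowledge, no bound of order $o(U^3)$ was known for all steady solutions with no-slip walls.

With walls, the known general results are conditional. Besides Kato's criterion \cite{Kato}, they assume Onsager-type regularity together with conditions near the wall \cite{DN}, or bounded velocity together with an equicontinuity condition at the wall \cite{CEIV}. Theorem \ref{thm.local} needs no such extra condition in the steady case. The computations in \cite{NFS} suggest that unsteady planar flows can dissipate anomalously at a wall. By Corollary \ref{cor.unsteady}, this requires $\p_tu$ to lose all spatial regularity in the limit.

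For steady flows, much finer information is available near a prescribed profile. Prandtl expansions were justified in \cite{GI,GM,IM}, and Prandtl-Batchelor flows were constructed in \cite{FGLT}. Recent results on channels include \cite{CWW}, on the inviscid limit with Navier friction, and \cite{GGKRS}, on local uniqueness of Couette-Poiseuille flow at any flux. Our theorems concern all solutions and do not identify a limit.

Several of our tools are classical. The circulation identity \eqref{circ} is the basis of Batchelor's theory \cite{Bat}. Level sets of the vorticity were used in the exterior problem by Amick \cite{Am}. Lemma \ref{lem.degree} expresses the principle that a rapidly advected scalar is nearly constant along streamlines, which was quantified for given cellular flows in \cite{NPR}.

\section{Streamline Multipliers}\label{sec.quot}

\subsection{Setup and Basic Inequalities}

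In this section and the next, we assume the hypotheses of Proposition \ref{prop.work}. Define
\begin{equation}\label{param}
\eta:=\frac\kappa M,\qquad J:=D\eta^{-3/2},\qquad \Lambda:=\frac{\kappa^2}{\nu J}.
\end{equation}
We also assume that $\eta\le\eta_0$, where $\eta_0\in(0,1)$ is a small constant depending only on $\Omega$.

\begin{lemma}\label{lem.param}
The parameters satisfy
\begin{equation}\label{rel1}
M\le J,\qquad \frac\Lambda\eta\le\frac\kappa\nu,\qquad \frac J\Lambda\le\eta^5,
\end{equation}
and the vorticity satisfies
\begin{equation}\label{rel2}
\frac{\|\omega\|}\Lambda\lesssim\eta,\qquad \frac{\|\omega\|}{\Lambda^2}\,\frac\kappa\nu\lesssim\eta .
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa\le D$ and $\eta\le1$, we have $J\ge\kappa/\eta=M$. Hence $\Lambda/\eta=\Lambda M/\kappa\le\Lambda J/\kappa=\kappa/\nu$. The second condition in \eqref{hyp2} reads $\nu D^5\le\kappa^6\eta^8$. Together with $\|\omega\|\lesssim(D/\nu)^{1/2}$, it gives
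\begin{align*}
\frac J\Lambda&=\frac{\nu D^2}{\kappa^2\eta^3}\le\frac{\kappa^4\eta^5}{D^3}\le\eta^5,\\
\frac{\|\omega\|}\Lambda&\lesssim\frac{\nu^{1/2}D^{3/2}}{\kappa^2\eta^{3/2}}\le\frac{\kappa\,\eta^{5/2}}D\le\eta,\\
\frac{\|\omega\|}{\Lambda^2}\,\frac\kappa\nu&\lesssim\frac{\nu^{1/2}D^{5/2}}{\kappa^3\eta^3}\le\eta .\qedhere
\end{align*}
\end{proof}

Let $\varphi$ be Lipschitz on $\overline\Omega$ and vanish on $\p\Omega$. Testing the curl of \eqref{NS} with $\varphi$ gives
\begin{equation}\label{weak}
\int\varphi\,u\cdot\nabla\omega+\nu\int\nabla\omega\cdot\nabla\varphi=-\int f\cdot\nabla^\perp\varphi .
\end{equation}
Integrating by parts in the term containing $g$, we have
\begin{equation}\label{force}
\Big|\int f\cdot\nabla^\perp\varphi\Big|\lesssim M\|\varphi\|_{L^\infty}+\kappa\|\nabla\varphi\| .
\end{equation}

\begin{lemma}\label{lem.L4}
Let $I\subset\R$ be a finite union of bounded intervals. Then
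\begin{equation}\label{L4}
\int_{\{\psi\in I\}}|u|^4\lesssim|I|\,\frac D\nu,\qquad
\Big|\int_{\{\psi\in I\}}f\cdot u\Big|\lesssim|I|M+\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $k(s):=|I\cap(-\infty,s)|$, so that $0\le k\le|I|$ and $\nabla k(\psi)=\mathbf 1_I(\psi)\nabla\psi$ almost everywhere. Apply the divergence theorem to $k(\psi)|\nabla\psi|^2\nabla\psi$. By the $W^{1,1}$ trace inequality and Ladyzhenskaya's inequality,
\begin{align*}
\int_{\{\psi\in I\}}|u|^4&\lesssim|I|\Big(\int_\Omega|u|^2|\nabla u|+\int_{\p\Omega}|u|^3\Big)\\
&\lesssim|I|\,\|u\|_{L^4}^2\|u\|_{H^1}\lesssim|I|\,\|u\|\,\|u\|_{H^1}^2 .
\end{align*}
This proves the first bound. For the second, the contribution of $r$ is at most $\kappa$. The contribution of $g$ is $\int g\cdot\nabla^\perp k(\psi)$. After integration by parts, it is bounded by $|I|\,(\|\operatorname{curl}g\|_{L^1(\Omega)}+\|g\|_{L^1(\p\Omega)})\lesssim|I|M$.
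\end{proof}

\subsection{Estimates for $\nabla\omega$}

Define the truncation $\omega_\Lambda:=\max\{-\Lambda,\min\{\omega,\Lambda\}\}$.

\begin{lemma}\label{lem.low}
We have
\begin{equation}\label{low}
\nu\,\|\nabla\omega_\Lambda\|_{L^2(\{d(\psi)\ge\eta\})}\lesssim\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi=\chi_\eta$ and $\Theta:=\|\chi(\psi)^{1/2}\nabla\omega_\Lambda\|$. We use $\varphi=\chi(\psi)\omega_\Lambda$ in \eqref{weak}.

\emph{Step 1: Transport term.} Let $H$ be the function with $H(0)=0$ and $H'(s)=\max\{-\Lambda,\min\{s,\Lambda\}\}$. Then $0\le H(\omega)\le\Lambda|\omega|$. The field $\chi(\psi)u$ is divergence free and compactly supported in $\Omega$, so
\[
\int\varphi\,u\cdot\nabla\omega=\int\chi(\psi)u\cdot\nabla H(\omega)=0 .
\]

\emph{Step 2: Viscous term.} We have
\[
\nu\int\nabla\omega\cdot\nabla\varphi=\nu\Theta^2-\nu\int H(\omega)\big\{\chi'(\psi)\omega+\chi''(\psi)|u|^2\big\}.
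\]
The function $\chi''$ is supported in $\{d\le\eta\}$, a set of length at most $2N\eta$. By \eqref{L4}, the last term is bounded in absolute value by a constant times
\[
\nu\Lambda\Big(\frac{\|\omega\|^2}\eta+\frac{\|\omega\|}{\eta^2}\Big(\frac{\eta D}\nu\Big)^{1/2}\Big)\lesssim\Lambda D\eta^{-3/2}=\Lambda J .
\]

\emph{Step 3: Force term.} Here $|\varphi|\le\Lambda$ and $\|\nabla\varphi\|\lesssim\Theta+\Lambda/\eta$. By \eqref{force} and \eqref{rel1}, the right-hand side of \eqref{weak} is bounded by a constant times $M\Lambda+\kappa\Theta\le\Lambda J+\kappa\Theta$.

Since $\Lambda J=\kappa^2/\nu$, the three steps give $\nu\Theta^2\lesssim\kappa^2/\nu+\kappa\Theta$. Hence $\nu\Theta\lesssim\kappa$.
\end{proof}

The set $\{|\omega|>\Lambda\}$ is relatively open in $\overline\Omega$. Let $W$ be the union of its components that meet $\p\Omega$, and let $E$ be the union of the others.

\begin{lemma}\label{lem.enclosed}
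We have $\nu\|\nabla\omega\|_{L^2(E)}\lesssim\kappa$.
\end{lemma}

\begin{proof}
The function $\omega-\omega_\Lambda$ vanishes on $\p E$. Therefore $\varphi:=(\omega-\omega_\Lambda)\mathbf 1_E$ is Lipschitz, vanishes on $\p\Omega$, and has gradient $\mathbf 1_E\nabla\omega$. The transport term in \eqref{weak} is $\frac12\int u\cdot\nabla(\varphi^2)=0$. By Cauchy-Schwarz,
\[
\nu\|\nabla\omega\|_{L^2(E)}\le\|f\|_{L^2(E)}\le M|E|^{1/2}+\kappa .
\]
Chebyshev's inequality and \eqref{rel2} give $|E|^{1/2}\le\|\omega\|/\Lambda\lesssim\eta$, and $M\eta=\kappa$.
\end{proof}

\section{Confinement of Wall Vorticity}\label{sec.trap}

Our goal in this section is the following statement about $W$.

\begin{proposition}\label{prop.trap}
There is a closed set $R\subset\mathcal M$ with $|R|\lesssim\eta^2$ that has the following property. If a regular streamline lies at a level $s$ with $d(s)\ge3\eta$ and meets $W$, then it is contained in $R$.
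\end{proposition}

\subsection{A Covering Estimate}

Consider the compact subset of $\Omega$
\[
K:=\{|\omega|\ge\Lambda/4\}\cap\{d(\psi)\ge2\eta\}.
\]

\begin{lemma}\label{lem.cover}
There are sets $X$ and $Y$, each a finite union of closed intervals or arcs, such that $|X|+|Y|\lesssim\eta$ and $K\subset R:=X\times Y$. If $\eta_0$ is small enough, then $\mathcal M\setminus R$ is path connected and meets every $\Gamma_j$.
\end{lemma}

\begin{proof}
Let $h:=\chi_{2\eta}(\psi)\omega_\Lambda$, extended by zero to $\mathcal M$. It is Lipschitz, it is supported in $\{d(\psi)\ge\eta\}$, and $|h|\ge\Lambda/4$ on $K$. By \eqref{low} and \eqref{rel1},
\[
\|h\|\le\|\omega\|,\qquad \|\nabla h\|\lesssim\frac\kappa\nu+\frac\Lambda\eta\lesssim\frac\kappa\nu .
\]
On each vertical line that meets $K$, we have $\Lambda^2/16\le2\int|h||h_y|\ud y$. The same holds on horizontal lines with $h_x$ in place of $h_y$, except that on the cylinder we add $L^{-1}\int h^2\ud x$. Integrate over the lines and use Poincar\'e's inequality $\|h\|\lesssim\|\nabla h\|$. By \eqref{rel2}, both coordinate projections of $K$ have length at most a constant times
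\[
\Lambda^{-2}\|h\|\,\|\nabla h\|\lesssim\eta .
\]
The projections are compact. We can therefore cover them by finitely many intervals of total length $\lesssim\eta$, which defines $X$ and $Y$.

For small $\eta_0$, the set $\mathcal M\setminus R$ is the union of a nonempty family of complete vertical lines and a nonempty family of complete horizontal lines or circles. It is thus path connected. Each component of $R$ has diameter $\lesssim\eta_0$, so the connected set $\Gamma_j$ is not contained in $R$.
\end{proof}

\subsection{A Degree Estimate}

Let $I$ be an open interval of length $\eta$ on which $d\ge2\eta$. Choose $b\in C_c^\infty(I)$ with
\[
\int b=1,\qquad |b|\lesssim\eta^{-1},\qquad |b'|\lesssim\eta^{-2}.
\]
Choose a smooth $A:\R\to[0,1]$, equal to $0$ on a neighborhood of $(-\infty,\Lambda/4]$ and to $1$ on a neighborhood of $[\Lambda/2,\infty)$, with $|A'|\lesssim\Lambda^{-1}$ and $|A''|\lesssim\Lambda^{-2}$. Define
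\[
\alpha:=A(\omega)\,b(\psi)\ud\psi,\qquad Z:=\{\Lambda/4<\omega<\Lambda/2\}\cap\{\psi\in I\}.
\]
The one-form $\alpha$ is smooth and supported in $K$, and we extend it by zero to $\mathcal M$. The set $Z$ is open and contained in $K$. Finally,
\begin{equation}\label{dalpha}
\mathrm d\alpha=A'(\omega)b(\psi)\ud\omega\wedge\mathrm d\psi=-A'(\omega)b(\psi)\,(u\cdot\nabla\omega)\ud x\wedge\mathrm dy
\end{equation}
is compactly supported in $Z$.

\begin{lemma}\label{lem.degree}
If $\eta_0$ is small enough, then $\oint_\gamma\alpha=0$ for every closed piecewise smooth curve $\gamma\subset\mathcal M\setminus Z$.
\end{lemma}

\begin{proof}
Let $Z_i$ be a component of $Z$, and set $n_i:=\int_{Z_i}\mathrm d\alpha$.

\emph{Step 1: $n_i$ is an integer.} The map $(\omega,\psi)$ from $Z_i$ to the open rectangle $(\Lambda/4,\Lambda/2)\times I$ is proper. Indeed, the preimage in $\overline\Omega$ of a compact subset of the rectangle is a compact subset of $Z$, and $Z_i$ is closed in $Z$. By \eqref{dalpha}, $\mathrm d\alpha$ is the pullback of a compactly supported two-form with integral one. Hence $n_i$ is the Brouwer degree of this map.

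\emph{Step 2: $n_i$ is small.} The function $\varphi:=A'(\omega)b(\psi)\mathbf 1_{Z_i}$ belongs to $C_c^\infty(Z_i)$. By \eqref{low}, we have $\nu\|\nabla\omega\|_{L^2(Z)}\lesssim\kappa$. Therefore
\[
\|\varphi\|_{L^\infty}\lesssim\frac1{\Lambda\eta},\qquad
\|\nabla\varphi\|\lesssim\frac1{\Lambda\eta}\Big(\frac\kappa{\nu\Lambda}+\frac1\eta\Big).
\]
Using \eqref{dalpha}, \eqref{weak}, \eqref{force} and \eqref{rel1}, we find
\begin{align*}
|n_i|=\Big|\int\varphi\,u\cdot\nabla\omega\Big|
&\lesssim\kappa\|\nabla\varphi\|+M\|\varphi\|_{L^\infty}\\
&\lesssim\frac1{\Lambda\eta}\Big(\frac{\kappa^2}{\nu\Lambda}+M\Big)\lesssim\frac J{\Lambda\eta}\le\eta^4 .
\end{align*}
For small $\eta_0$ this forces $n_i=0$.

\emph{Step 3: Winding numbers.} If $\mathcal M$ is a cylinder, identify it with $\R^2\setminus\{0\}$ by an orientation preserving diffeomorphism. In either case $\alpha$ is a smooth, compactly supported form on $\R^2$. Let $w$ be the winding number of $\gamma$. Since $\gamma$ avoids $Z$, the function $w$ takes a constant value $w_i$ on each $Z_i$. Only finitely many $Z_i$ meet the support of $\mathrm d\alpha$. Stokes' theorem gives
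\[
\oint_\gamma\alpha=\int_{\R^2}w\ud\alpha=\sum_iw_in_i=0 .\qedhere
\]
\end{proof}

The proof applies equally with $-\omega$ in place of $\omega$ in the definitions of $\alpha$ and $Z$.

\begin{proof}[Proof of Proposition \ref{prop.trap}]
Take $R$ from Lemma \ref{lem.cover}. Let $\mathcal C$ be a regular streamline at a level $s$ with $d(s)\ge3\eta$, and let $P\in\mathcal C\cap W$. We treat the case $\omega(P)>\Lambda$, the case $\omega(P)<-\Lambda$ being identical. Suppose, for contradiction, that $\mathcal C$ contains a point $Q\notin R$.

By the definition of $W$, there is a piecewise smooth path $\gamma_1$ in $\{\omega>\Lambda\}$ from $P$ to a point $P'$ of some $\Gamma_j$. Lemma \ref{lem.cover} provides a point $Q'\in\Gamma_j\setminus R$. We complete $\gamma_1$ to a closed curve $\gamma$ by adding
\begin{itemize}
\item a path $\gamma_2$ from $P'$ to $Q'$ along $\Gamma_j$;
\item a path $\gamma_3$ from $Q'$ to $Q$ in $\mathcal M\setminus R$;
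\item a path $\gamma_4$ from $Q$ to $P$ along $\mathcal C$.
\end{itemize}

Choose $I=(s-\eta,s)$ if $c_j<s$, and $I=(s,s+\eta)$ if $c_j>s$. Then $d\ge2\eta$ on $I$, and $I$ lies between $c_j$ and $s$. On $\gamma_2$ and $\gamma_4$ we have $\psi\notin I$, while $\gamma_3$ avoids $K$. These three paths therefore avoid $Z$, and $\alpha$ vanishes on them. The path $\gamma_1$ also avoids $Z$, and $A(\omega)=1$ along it. Thus
\[
\oint_\gamma\alpha=\int_{\gamma_1}b(\psi)\ud\psi=\int_s^{c_j}b=\pm1,
\]
which contradicts Lemma \ref{lem.degree}.
\end{proof}

\section{Work and Dissipation}\label{sec.work}

\begin{proof}[Proof of Proposition \ref{prop.work}]
If $\kappa/M>\eta_0$, then $|\int f\cdot u|\lesssim M+\kappa\lesssim\kappa$ and there is nothing to prove. We may therefore use the results of Sections \ref{sec.quot} and \ref{sec.trap}.

\emph{Step 1: Levels near the wall levels.} By \eqref{L4} with $I=\{d<3\eta\}$,
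\begin{equation}\label{near}
\Big|\int_{\{d(\psi)<3\eta\}}f\cdot u\Big|\lesssim\eta M+\kappa\lesssim\kappa .
\end{equation}

\emph{Step 2: The other levels.} Let $s$ be a regular value of $\psi$ with $d(s)\ge3\eta$. Let $\mathcal C$ be a component of $\{\psi=s\}$, and let $\tau=u/|u|$ be its unit tangent. Integrate \eqref{Lamb} around $\mathcal C$. Both terms on the left drop out, leaving
\begin{equation}\label{circ}
\oint_{\mathcal C}f\cdot\tau\ud\ell=-\nu\oint_{\mathcal C}\nabla^\perp\omega\cdot\tau\ud\ell .
\end{equation}
By Proposition \ref{prop.trap}, either $\mathcal C\subset R$, or $\mathcal C$ misses $W$. In the second case $\mathcal C\subset G:=\{|\omega|\le\Lambda\}\cup E$. We estimate the left side of \eqref{circ} directly in the first case, and the right side in the second. Summing over components,
\[
\Big|\int_{\{\psi=s\}}f\cdot\tau\ud\ell\Big|\le\int_{\{\psi=s\}}\big(|f|\mathbf 1_R+\nu|\nabla\omega|\mathbf 1_G\big)\ud\ell .
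\]
Almost every $s$ is a regular value, by Sard's theorem. Since $|\nabla\psi|=|u|$ and $\|u\|\le1$, the coarea formula and Cauchy-Schwarz give
\[
\Big|\int_{\{d(\psi)\ge3\eta\}}f\cdot u\Big|\le\|f\|_{L^2(R\cap\Omega)}+\nu\|\nabla\omega\|_{L^2(G\cap\{d(\psi)\ge3\eta\})}.
\]
The first term is at most $M|R|^{1/2}+\kappa\lesssim\kappa$. For the second, $\nabla\omega=\nabla\omega_\Lambda$ almost everywhere on $\{|\omega|\le\Lambda\}$, so Lemmas \ref{lem.low} and \ref{lem.enclosed} bound it by a constant times $\kappa$. Adding \eqref{near} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\emph{Step 1: Smooth solutions.} Let $(u,p,f)$ be smooth, with $\|u\|\le1$ and $0<D_0:=\nu\|\nabla u\|^2\le1$. By Poincar\'e's inequality, $\nu\|u\|_{H^1}^2\le D:=C_PD_0$ for some $C_P\ge1$. Let $C_1\ge1$ be the constant in Proposition \ref{prop.work}. Set $\kappa:=D_0/(2C_1)$, so that $\kappa\le\min\{1,D\}$, and take any $M>\|g\|_*$.

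If both $\|r\|\le\kappa$ and $\nu M^8D^5\le\kappa^{14}$ held, then \eqref{energy} and Proposition \ref{prop.work} would give $D_0\le C_1\kappa=D_0/2$, which is false. Hence either $D_0\lesssim\|r\|$ or $D_0^9\lesssim\nu M^8$. Letting $M\downarrow\|g\|_*$ proves \eqref{main}.

\emph{Step 2: Weak solutions.} By \eqref{energy}, $\nu\|\nabla u\|^2\le1$. Standard regularity theory gives $u\in H^2$ and $p\in H^1$. Let $u_k$ be the projection of $u$ onto the first $k$ Stokes eigenfunctions. These fields are smooth and divergence free, and they vanish on $\p\Omega$. They converge to $u$ in $H^2$, with $\|u_k\|\le\|u\|$ and $\|\nabla u_k\|\le\|\nabla u\|$.

Choose smooth $p_k\to p$ in $H^1$, and define $f_k:=u_k\cdot\nabla u_k+\nabla p_k-\nu\Delta u_k$. Then $f_k\to f$ in $L^2$. Apply Step 1 to the splitting $f_k=g+(f_k-g)$ and let $k\to\infty$.

\emph{Step 3: Compact families.} By \eqref{scaling} with a fixed $V$, we may assume $\|u^\nu\|\le1$ and $\|f^\nu\|\le1$. Given $\delta>0$, there are finitely many smooth fields such that each $f^\nu$ lies within $\delta$ of one of them in $L^2$. Then \eqref{main} gives $\limsup_{\nu\to0}\nu\|\nabla u^\nu\|^2\le C\delta$.
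\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.shape}]
We first bound $F$ as in \cite{DF}. Since $\Phi$ is not a gradient, there is a divergence-free $w\in C_c^\infty(\Omega)$ with $\int\Phi\cdot w=1$. Testing \eqref{NS} with $w$ gives
\[
|F|=\Big|\int u\otimes u:\nabla w+\nu\,u\cdot\Delta w\Big|\le C(U^2+\nu U)\le2CU^2 .
\]
Hence we can choose $V=C(\Omega,\Phi)U\ge U$ so that $\|f\|+\|f\|_*\le V^2$. Rescale by \eqref{scaling} and apply \eqref{main} with $r=0$. This gives $\nu\|\nabla u\|^2\lesssim V^3(\nu/V)^{1/9}$, which is \eqref{law}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.unsteady}]
Kato's theorem \cite{Kato} states that, in this setting, $u^\nu\to u^0$ in $L^\infty(0,T;L^2)$ if and only if $\nu\int_0^T\|\nabla u^\nu\|^2\ud t\to0$.

The norms $\|u^\nu(t)\|$ are uniformly bounded by the energy inequality. For almost every $t$, the field $u^\nu(t)$ is a weak solution of \eqref{NS}, \eqref{noslip} with force $-\p_tu^\nu(t)$. Let $a_\nu(t):=\|\p_tu^\nu(t)\|_{H^\sigma}$ and fix $\lambda>0$.

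At times when $a_\nu\le\lambda$, the force lies in a fixed compact subset of $L^2$. By Step 3 above, $\nu\|\nabla u^\nu(t)\|^2\to0$ uniformly over those times. At the other times, \eqref{energy} gives $\nu\|\nabla u^\nu\|^2\le Ca_\nu\le C\lambda^{1-m}a_\nu^m$. Therefore
\[
\limsup_{\nu\to0}\ \nu\int_0^T\|\nabla u^\nu\|^2\ud t\le C\lambda^{1-m},
\]
and we let $\lambda\to\infty$.
\end{proof}

\section{Local Estimates at the Wall}\label{sec.local}

We now assume the hypotheses of Theorem \ref{thm.local}, with $\nu$ small. Constants depend only on $S$ and $h_0$. Let $n$ be the distance to $S$. There is no flux through $S$, so $u=\nabla^\perp\psi$ with $\psi|_S=0$ and $|\psi|\le n$. For $h\le h_0$, set $\zeta_h:=1-\chi_0(n/h)$. This function equals $1$ on $N_{h/2}$ and vanishes outside $N_h$.

Let $\varphi$ be smooth, with $\varphi=0$ and $\nabla\varphi=0$ on both boundary curves of $N_{h_0}$. Testing \eqref{NS} with $\nabla^\perp\varphi$ gives
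\begin{equation}\label{weak2}
\nu\int\nabla^2\psi:\nabla^2\varphi=\int f\cdot\nabla^\perp\varphi-\int\omega\,u\cdot\nabla\varphi .
\end{equation}

\begin{lemma}\label{lem.cacc}
We have $\nu\int_{N_{h_0/2}}|\nabla u|^2\lesssim1$.
\end{lemma}

\begin{proof}
Take $\varphi=\psi\zeta^4$ with $\zeta=\zeta_{h_0}$. Then $\nabla^2\varphi=\zeta^4\nabla^2\psi+O(\zeta^2)$, and the force term is $O(1)$. Since $\omega u^\perp=\nabla\cdot(u\otimes u-\frac12|u|^2\mathrm{Id})$ and $u\cdot\nabla\psi=0$,
\begin{align*}
\int\omega\,u\cdot\nabla\varphi&=\int\omega u^\perp\cdot\psi\nabla^\perp\zeta^4\\
&=-\int\big(u\otimes u-\tfrac12|u|^2\mathrm{Id}\big):\nabla\big(\psi\nabla^\perp\zeta^4\big)=O(1).
\end{align*}
Thus $\nu\int\zeta^4|\nabla u|^2\lesssim1+\nu\int\zeta^2|\nabla u|$, and we conclude by Young's inequality.
\end{proof}

\begin{lemma}\label{lem.kato}
For $\nu^{1/2}\le h\le\nu^{1/4}$,
\begin{equation}\label{kato}
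\nu\int_{N_{\nu^{3/4}}}|\nabla u|^2\lesssim\Big(\frac\nu h\Big)^{1/2}\int_{N_h}|\nabla u|+h .
\end{equation}
\end{lemma}

\begin{proof}
Let $s:=(\nu h)^{1/2}$, so that $\nu^{3/4}\le s\le h/2$. We use the streamline multiplier $\varphi=s\arctan(\psi/s)\,\zeta_h$ in \eqref{weak2}. It is supported in $\overline{N_h}$ and satisfies
\[
\nabla^2\varphi=\frac{\zeta_h\nabla^2\psi}{1+(\psi/s)^2}+O\Big(\frac1s\Big),\qquad
|u\cdot\nabla\varphi|\lesssim\frac sh,\qquad |\nabla\varphi|\lesssim1 .
\]
The middle bound holds because $u\cdot\nabla$ acts only on $\zeta_h$. On $N_s$ we have $\zeta_h=1$ and $|\psi|\le s$. Consequently
\[
\nu\int_{N_s}|\nabla u|^2\lesssim\Big(\frac\nu s+\frac sh\Big)\int_{N_h}|\nabla u|+h,
\]
and $\nu/s=s/h=(\nu/h)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local}]
\emph{Step 1: Dissipation.} For $j\ge1$, let $h_j:=2^{-j}h_0$ and
\[
e_j:=\nu\int_{N_{h_j}\setminus N_{h_{j+1}}}|\nabla u|^2,\qquad a_j:=\Big(\frac\nu{h_j}\Big)^{1/2}\int_{N_{h_j}}|\nabla u| .
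\]
Cauchy-Schwarz on each shell gives $a_j\lesssim\sum_{i\ge j}2^{-(i-j)/2}e_i^{1/2}$. By Young's convolution inequality and Lemma \ref{lem.cacc},
\[
\sum_ja_j^2\lesssim\sum_ie_i\lesssim1 .
\]
The number of indices with $\nu^{1/2}\le h_j\le\nu^{1/4}$ is comparable to $|\log\nu|$. For one of them, $a_j\lesssim|\log\nu|^{-1/2}$. Taking $h=h_j$ in \eqref{kato} proves the first bound in \eqref{local}.

\emph{Step 2: Friction.} We use Kato's corrector \cite{Kato}. Assume $\|\beta\|_{C^2}\le1$, and extend $\beta$ to be constant along normals. Let $\delta:=\nu|\log\nu|^{1/6}\le\nu^{3/4}$ and $w:=\nabla^\perp(\beta n\zeta_\delta)$. This field is divergence free and supported in $\overline{N_\delta}$, with $|w|\lesssim1$ and $|\nabla w|\lesssim\delta^{-1}$.

On $S$ we have $w=\beta\nabla^\perp n$, which is tangent to $S$, and $\p_nu=\omega\nabla^\perp n$. Test \eqref{NS} with $w$, and use Poincar\'e's inequality $\int_{N_\delta}|u|^2\lesssim\delta^2\int_{N_\delta}|\nabla u|^2$. With $e:=|\log\nu|^{-1/2}$, Step 1 gives
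\begin{align*}
\Big|\nu\int_S\beta\,\omega\ud\ell\Big|&\le\int_{N_\delta}\big(\nu|\nabla u||\nabla w|+|u|^2|\nabla w|+|f||w|\big)\\
&\lesssim\Big(\frac{\nu e}\delta\Big)^{1/2}+\frac{\delta e}\nu+\delta\lesssim|\log\nu|^{-1/3}.
\end{align*}
This is the second bound in \eqref{local}.
\end{proof}

\end{document}
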